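# From asymmetric exclusion to the stochastic Burgers equation on fractals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary fluctuations of asymmetric exclusion processes at density 1/2 on graphs that approximate a fractal. Below spectral dimension 4/3, the weakly asymmetric process converges to a stochastic Burgers (KPZ) equation on the fractal, whose stationary solution is unique and non-Gaussian. This holds on general resistance spaces. The threshold is sharp. On finitely ramified self-similar sets above it, including the Sierpinski gasket, every divergence-free asymmetry, however strong, keeps the time scale of the random walk and produces only Ornstein–Uhlenbeck limits.

**Asymmetric exclusion on a weighted graph.** Let $(V,E)$ be a finite connected graph with $m$ vertices, conductances $c_{xy}>0$ and a nonempty boundary $\partial V\subset V$. Sums over $E$ count each edge once, with an arbitrary orientation $e=xy$, and $\nabla_ef=f(y)-f(x)$. A *drift* is an antisymmetric function $a$ on oriented edges such that
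$$|a_{xy}|\le c_{xy},\qquad \sum_y a_{xy}=0\quad\text{for }x\notin\partial V.\tag{1}$$
Configurations $\eta$ belong to $\{0,1\}^{V\setminus\partial V}$. A particle jumps from $x$ to $y$ at rate
$$m\,(c_{xy}+a_{xy})\,\eta(x)(1-\eta(y)),$$
where we put $\eta=1/2$ on $\partial V$, so that the boundary points act as reservoirs.

The first condition in (1) only says that the rates are nonnegative, and it allows total asymmetry. The second makes the Bernoulli(1/2) product measure invariant, see (7) below. We always start from this measure and study the *fluctuation field*
$$Y_t(f)=m^{-1/2}\sum_x(2\eta_t(x)-1)f(x),\qquad f|_{\partial V}=0 .$$

**Resistance spaces and pre-fractal graphs.** Consider a sequence $(V_N,E_N)$ of such graphs, with uniform probability measures $\mu_N$ and effective resistance metrics. Set
$$\mathcal E_N(f)=\sum_ec_e(\nabla_ef)^2,\qquad \Delta_Nf(x)=m\sum_yc_{xy}(f(y)-f(x)),$$
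where $\Delta_N$ carries Dirichlet conditions on $\partial V_N$. We often drop the index $N$. Constants $C$ never depend on it.

The limit space is a compact space $(K,R)$ with a resistance form $(\mathcal E,\mathcal F)$ in the sense of [Ki1, Ki2], a finite boundary $\partial K$, and an atomless probability measure $\mu$ of full support. We assume throughout that $K$ and all $V_N$ embed isometrically into one compact metric space, in which:

- $V_N\to K$ in the Hausdorff sense and $\mu_N\to\mu$ weakly;
- $\partial V_N$ has $|\partial K|$ points, which converge to those of $\partial K$.

We write $f_N\to f$ if $f_N(x_N)\to f(x)$ whenever $x_N\to x$. Let $\mathcal F_0=\{f\in\mathcal F:f|_{\partial K}=0\}$, and let $\Delta$ be the Dirichlet Laplacian on $L^2(\mu)$. The mutual energy measures are defined by
$$2\int\psi\,d\Gamma(f,g)=\mathcal E(f\psi,g)+\mathcal E(g\psi,f)-\mathcal E(fg,\psi).\tag{2}$$

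We recall some standard consequences. Since $|f(x)-f(y)|^2\le R(x,y)\mathcal E_N(f)$, sequences with bounded energy and fixed boundary values are precompact. The trace of a resistance form on a finite set depends continuously on the resistances between its points, and $\mathcal E$ is the supremum of its finite traces. Hence $f_N\to f$ implies $\mathcal E(f)\le\liminf\mathcal E_N(f_N)$. Harmonic extension from finer and finer finite sets gives, for each $f\in\mathcal F$, a sequence with the same boundary values whose energies converge to $\mathcal E(f)$.

It follows that harmonic functions with fixed boundary values converge. By the min-max principle, the eigenvalues $\lambda^N_k$ of $-\Delta_N$ converge to those of $-\Delta$, denoted $\lambda_k>0$. Along subsequences, which is all we need, orthonormal eigenfunctions $\phi^N_k$ converge to an orthonormal eigenbasis $\phi_k$.

The geometry enters through the volume bound
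$$\mu_N(B(x,\rho))\ge C^{-1}\rho^{\alpha},\qquad x\in V_N,\quad 0<\rho\le1,\tag{3}$$
which corresponds to the spectral dimension $d_s=2\alpha/(\alpha+1)$. Thus $\alpha<2$ means $d_s<4/3$.

By a *p.c.f. fractal* we mean a connected post-critically finite self-similar set with $q$ contractions, equipped with a regular harmonic structure whose weights all equal $r\in(0,1)$ [Ki1]. Its graph $V_N$ consists of $q^N$ copies of the network $V_0$, with conductances multiplied by $r^{-N}$, and $\partial V_N=V_0$. All our assumptions hold, with $\alpha=\log q/\log(1/r)$, so $d_s<4/3$ if and only if $qr^2<1$. The number $qr^2$ equals $1/2$ for the interval, $5/9$ for the Vicsek set, and $27/25$ for the Sierpinski gasket.

**Fluctuation limits.** We write $Y^N\Rightarrow u$ if $(Y^N(f^i_N))_{i\le j}$ converges in law to $(u(f^i))_{i\le j}$ in $D([0,\infty),\mathbb R^j)$ whenever the $f^i_N\to f^i$ vanish on the boundary and have bounded energies.

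Let $h_N$ and $h$ be harmonic with the same boundary values, and put
$$a_e=\sqrt m\,c_e\nabla_eh_N,\qquad \nu_N(x)=\tfrac12\sum_yc_{xy}(h_N(y)-h_N(x))^2.\tag{4}$$
To first order, this drift is that of the weakly asymmetric process of Chen, Hinz and Teplyaev [CHT] in the diverging field $\sqrt m\,h$. The candidate limit is
$$\partial_tu=\Delta u+\operatorname{div}(u^2\,\partial h)+\sqrt{-2\Delta}\,\dot W .\tag{5}$$
Here $\dot W$ is space-time white noise, and the nonlinear term tested against $f$ means $-\int{:}u^2{:}\,d\Gamma(h,f)$. The solution is a distribution, and $\Gamma(h,f)$ is typically singular with respect to $\mu$, so (5) needs an interpretation.

Let $u$ be white noise on $L^2(\mu)$, and let $\mathcal P$ be the set of polynomials in the independent standard Gaussians $\xi_k=u(\phi_k)$. On $\mathcal P$ define
$$\mathbf S=\sum_k\lambda_k(\partial_k^2-\xi_k\partial_k),\qquad\mathcal D(F)=\langle F,-\mathbf SF\rangle,\qquad\|F\|_{\pm1}^2=\langle F,(1-\mathbf S)^{\pm1}F\rangle .$$
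Denote the completions by $\mathbb H_{\pm1}$, and set
$$b_{kij}=\int\phi_i\phi_j\,d\Gamma(h,\phi_k),\qquad\mathbf Q^M_k=-\sum_{i,j\le M}b_{kij}(\xi_i\xi_j-\delta_{ij}),\qquad\mathbf L^M=\mathbf S+\sum_k\mathbf Q_k^M\partial_k .$$
Following [GJ, GuJ, GP2], a *stationary energy solution* of (5) is a process with continuous coordinates $u_t(\phi_k)$ such that, for every $F\in\mathcal P$:

1. each $u_t$ is white noise;
2. $\mathbb E\sup_{t\le T}|\int_0^tF(u_s)\,ds|^2\le C_T\|F\|_{-1}^2$, with $C_T$ independent of $F$;
3. $F(u_t)-F(u_0)-\lim_M\int_0^t\mathbf L^MF(u_s)\,ds$ is a martingale.

We shall see that $\mathbf L^MF$ has a limit $\mathbf LF$ in $\mathbb H_{-1}$, so the limit in condition 3 exists by condition 2. Taking $M$ at the ends of eigenspaces shows that the definition does not depend on the eigenbasis.

**Theorem 1 (Burgers limit).** *Let the drift be given by (4), with $|a|\le c$ for large $N$. Suppose that (3) holds with $\alpha<2$, or that it holds with some $\alpha$ and $\nu_N\le C\mu_N$. Then (5) has a stationary energy solution $u$. It is unique in law and Markov, and $Y^N\Rightarrow u$. Unless $h$ is constant, $u$ is not a Gaussian process.*

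No self-similarity, volume doubling or finite ramification is assumed. By Lemma 3 below, $|a|\le c$ holds as soon as $\max_{xy\in E}R(x,y)=o(m^{-1/2})$. So the theorem covers every compact metric graph, with $\alpha=1$, and every p.c.f. fractal with $d_s<4/3$.

The second hypothesis gives a Burgers equation on the gasket with a modified measure. Split each edge $e$ of $V_N$ into $1+\lfloor3^Nc_e(\nabla_eh)^2\rfloor$ equal resistors in series. Then $m\asymp3^N$, $\nu_N\le C\mu_N$ and $(a/c)^2\le C(3/5)^N$. Since $\Gamma(h,h)$ is singular to the Hausdorff measure [Ku], the limit $\mu$ is a mixture of these two measures.

On the usual gasket graphs the answer is different.

**Theorem 2 (Gaussian limits).** *Let $K$ be a p.c.f. fractal with $d_s>4/3$, and choose an arbitrary drift on each $V_N$. Every subsequence has a further subsequence along which $Y^N\Rightarrow u$, where $u$ is the stationary centered Gaussian process with*
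$$\mathbb E[u_t(f)u_0(g)]=\langle e^{t\tilde\Delta}f,g\rangle .$$
*Here $\tilde\Delta$ is the generator of a possibly non-symmetric form $\tilde{\mathcal E}$ on $\mathcal F_0$ such that*
$$\tilde{\mathcal E}(f,f)\ge\mathcal E(f),\qquad|\tilde{\mathcal E}(f,g)|^2\le C\,\mathcal E(f)\mathcal E(g),$$
*with $C$ depending only on the fractal.*

*On the gasket, with $a_e=(5/3)^Nc_e\nabla_eh$ and $h$ harmonic of oscillation at most one, the whole sequence converges and $\tilde\Delta=\Delta$.*

The first part includes, for example, the totally asymmetric process on the gasket in which every smallest triangle is oriented cyclically. Its time scale is still $5^N$. We allow subsequences because the drifts at different levels are unrelated. The drift in the last part is totally asymmetric next to one reservoir when $h$ has boundary values $(1,0,0)$.

**Corollary.** *On a p.c.f. fractal with $d_s\ne4/3$, some sequence of drifts produces a non-Gaussian limit of $Y^N$ if and only if $d_s<4/3$.*

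**Proof strategy and earlier work.** The study of asymmetric exclusion on fractals is one of the open problems in [CHT]. For symmetric exclusion on the gasket, Chen and Gonçalves [CG] obtained Ornstein–Uhlenbeck fluctuations. A reaction-diffusion limit is derived in [MT], and deterministic Burgers equations on the gasket are studied in [HM, LQ]. We know of no earlier construction or derivation of the stochastic equation on a fractal.

In one dimension the Burgers limit goes back to [BG]. The energy solution approach is due to [GJ, GuJ, GP1], and the interval with reservoirs is treated in [CS, GPS]. On $\mathbb Z^d$, asymmetric exclusion has diffusive Gaussian fluctuations for $d\ge3$ [LY, CLO] and is superdiffusive for $d\le2$ [LQSY]; see also [Mo].

One might therefore expect the threshold $d_s=2$. The heuristic reason for $4/3$ is as follows. In a cell with $q^l$ sites and unit conductances, the strength of the nonlinearity is the product of the current through the cell, its resistance $r^{-l}$, and the density fluctuation $q^{-l/2}$. The current through a lattice box grows with its cross-section. Here it must pass through finitely many corners, so the product is at most of order $(qr^2)^{-l/2}$.

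The proofs have four parts.

*A two-particle estimate.* We bound the collisions of two walks, weighted by $\nu_N$, using only conservation of current and (3). This replaces the translation-invariant block estimates behind the second-order Boltzmann–Gibbs principle of [GJ].

*The Burgers limit.* Given that estimate, uniqueness follows by the resolvent method of [GP2, GPP]. We include the argument.

*A multiscale sector estimate.* For $d_s>4/3$ we prove a graded sector condition, in the sense of [LY, SVY], uniformly over all drifts. Its constant grows linearly in the degree, a rate already known to be admissible in [HTV].

*Gaussian limits.* A localization argument, in the spirit of the div-curl lemma of Murat and Tartar, shows that correctors live on small clusters of sites. Their quadratic variation then obeys a law of large numbers.

**Energy estimates for observables.** Put $\sigma_x=2\eta(x)-1$ in the interior, and attach auxiliary spins to $\partial V$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the uniform measure on $\{\pm1\}^V$. An *observable* is a function that does not depend on the boundary spins.

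Expand $F=\sum_X\hat F(X)\sigma_X$, where $\sigma_X=\prod_{x\in X}\sigma_x$. Let $F^{(n)}$ be the part of pure degree $|X|=n$, and let $D_x$ be the derivative of this expansion in $\sigma_x$. Exchanging the spins at $x\neq y$ changes $F$ by $(\sigma_x-\sigma_y)Z_{xy}F$, where
$$Z_{xy}F=\sum_{\Lambda\not\ni x,y}\big(\hat F(\Lambda\cup y)-\hat F(\Lambda\cup x)\big)\sigma_\Lambda=(D_y-D_x)F-(\sigma_x-\sigma_y)D_xD_yF.\tag{6}$$
With $\mathbb E_\partial$ the average over the boundary spins, the generator and its carré du champ are
$$LF=\mathbb E_\partial\sum_{xy\in E}m\Big(c_{xy}+a_{xy}\frac{\sigma_x-\sigma_y}2\Big)(\sigma_x-\sigma_y)Z_{xy}F,$$
$$\mathcal C(F)=\mathbb E_\partial\sum_{xy\in E}m\Big(c_{xy}+a_{xy}\frac{\sigma_x-\sigma_y}2\Big)(\sigma_x-\sigma_y)^2(Z_{xy}F)^2.$$
Define
$$\mathcal D(F,G)=m\sum_ec_e\langle Z_eF,Z_eG\rangle,\qquad\mathsf a(F,G)=-m\sum_{xy\in E}a_{xy}\langle Z_{xy}F,D_xD_yG\rangle .$$
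Then, for observables,
$$\langle LF,G\rangle=-\mathcal D(F,G)+\mathsf a(F,G)-\mathsf a(G,F).\tag{7}$$
Indeed, the drift contributes $m\sum a_{xy}(1-\sigma_x\sigma_y)Z_{xy}F$. The term with $\sigma_x\sigma_y$ gives $\mathsf a(F,G)$. In the other term insert (6). The sum $\sum a_{xy}(D_y-D_x)F$ vanishes by (1), and what remains gives $-\mathsf a(G,F)$.

So the product measure is invariant, and the reversed process has drift $-a$. The form $\mathsf a$ pairs $F^{(n)}$ only with $G^{(n+1)}$. The symmetric part $S$ of $L$ preserves degrees, and we put $\|F\|^2_{\pm1}=\langle F,(1-S)^{\pm1}F\rangle$. Moreover,
$$LY(f)=Y(\Delta_Nf)+Q(f),\qquad Q(f)=-\sqrt m\sum a_{xy}\nabla_{xy}f\;\sigma_x\sigma_y,$$
where the sum runs over the edges that do not meet the boundary.

Chen's moving particle lemma [Ch, Theorem 1], which rests on the octopus inequality [CLR], states that on every finite connected weighted graph
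$$m\|Z_{xy}F\|^2\le R(x,y)\,\mathcal D(F).\tag{8}$$
For an observable, take $y\in\partial V$ and then sum over $x$. This gives
$$m\|D_xF\|^2\le C\mathcal D(F),\qquad\operatorname{Var}F\le C\mathcal D(F).\tag{9}$$

We also use hypercontractivity [OD]: $\|F\|_{L^4}\le3^{n/2}\|F\|$ in degree at most $n$. Together with the product rule, Hölder's inequality and duality, it shows that in degree at most $n$
$$\|FG\|_{1}\le C_n\|F\|_1\|G\|_1,\qquad\|FG\|_{-1}\le C_n\|F\|_1\|G\|_{-1}.\tag{10}$$
The same holds for Gaussian polynomials.

**Lemma 1.** *(a) Every observable satisfies $\mathbb E\sup_{t\le T}|\int_0^tF(\eta_s)ds|^2\le C_T\|F\|^2_{-1}$.*

*(b) If $\|Q(f)\|_{-1}^2\le C\mathcal E_N(f)$ for all $f$, then every subsequence of $Y^N$ has a further subsequence that converges to a stationary continuous process with white noise marginals.*

*Proof.* Write $F=(1-S)\Phi$, so that $\|\Phi\|_1=\|F\|_{-1}$. Let $\mathcal M$ and $\hat{\mathcal M}$ be the Dynkin martingales of $\Phi$ for the process and for its reversal from time $T$. Then
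$$-2\int_0^tS\Phi(\eta_s)\,ds=\mathcal M_t+\hat{\mathcal M}_T-\hat{\mathcal M}_{T-t}.$$
Both martingales have variance $2t\mathcal D(\Phi)$, and Doob's inequality gives (a).

Suppose that $\Phi=\Phi_N$ has bounded degree and bounded $\|\Phi\|_1$. By hypercontractivity $\|\mathcal C(\Phi)\|\le C$. So the brackets are tight with continuous limits, and the martingales are tight [JS, VI.4.13]. By (8), the expected sum of the fourth powers of their jumps is at most
$$CT\sum_emc_e\|Z_e\Phi\|^4\le CT/m\to0 .$$
Hence $\mathcal M$, $\hat{\mathcal M}$ and $\int_0^\cdot F\,ds$ are tight with continuous limits.

Apply this to the martingale of $Y(f_N)$ and to $F=LY(f_N)$. It shows that $Y^N(f_N)$ is tight with continuous limits whenever $\mathcal E_N(f_N)$ is bounded. Extract a subsequence along which all $Y^N(\phi^N_k)$ converge jointly. The identity $\|Y(f)\|=\|f\|_{L^2(\mu_N)}$ identifies the limit for all other test functions, and the central limit theorem identifies the marginals. ∎

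For a symmetric kernel $g$ on $V^n$ that vanishes when an argument lies in $\partial V$, put
$$I_n(g)=m^{-n/2}\sum_{x_1,\dots,x_n\text{ distinct}}g(x)\,\sigma_{x_1}\cdots\sigma_{x_n}.$$
Let $x^{i\to j}$ denote $x$ with $x_i$ replaced by $x_j$. Then $SI_n(g)=I_n(g')$, where
$$g'(x)=\sum_i\Delta_{N,x_i}g(x)-\sum_{i<j}mc_{x_ix_j}\big[g(x^{i\to j})+g(x^{j\to i})-2g(x)\big].\tag{11}$$

Each $G\in\mathcal P$ is a sum of multiple Wiener integrals whose kernels are combinations of tensor products of the $\phi_k$. Replacing these integrals by $I_n$ and $\phi_k$ by $\phi^N_k$ defines an observable $G^N$. We write $G(Y)$ for the polynomial evaluated at $Y_k=Y(\phi_k^N)$, and $\Pi_M$ for conditional expectation given $\xi_1,\dots,\xi_M$.

**Lemma 2.** *(a) For $G\in\mathcal P$, we have $\|G^N-G(Y)\|\to0$ and $\|SG^N-(\mathbf SG)^N\|_{-1}\to0$. Consequently $\|G^N\|\to\|G\|$ and $\|G^N\|_{\pm1}\to\|G\|_{\pm1}$.*

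*(b) Let $F_N$ be observables of bounded degree with $\|F_N\|_1\le1$. Along a subsequence there is $F\in\mathbb H_1$ with $\|F\|_1\le1$ and*
$$\lim_{M}\limsup_N\|F_N-(\Pi_MF)^N\|=0 .$$

*Proof.* (a) For bounded kernels, the products $Y(f)I_n(g)$ obey the recursion of multiple Wiener integrals up to $O(1/m)$ in $L^2$. This gives the first claim by induction.

The bracket in (11) is a mixed second difference. For the kernels of $G$ it is bounded by $C\sum_{k\le M}(\nabla_{x_ix_j}\phi^N_k)^2$, for some $M$. By Cauchy–Schwarz in the other variables and (9), its contribution to $\langle SG^N,H\rangle$ is at most
$$C\sum_{k\le M}\sum_{xy\in E}c_{xy}(\nabla_{xy}\phi_k^N)^2\,\|D_xD_yH\|\le Cm^{-1/2}\|H\|_1 .$$

(b) By a diagonal argument, $\langle F_N,G^N\rangle\to\langle F,G\rangle$ for some $F$ and all $G\in\mathcal P$. Part (a) gives $|\langle F,(1-\mathbf S)G\rangle|\le\|G\|_1$, so $\|F\|_1\le1$.

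We may assume $F_N=I_n(g_N)$, with $g_N$ vanishing on the diagonals. By (6) and (8),
$$\|g_N(x,\cdot)-g_N(y,\cdot)\|^2_{L^2(\mu_N^{n-1})}\le Cm\|D_xF_N-D_yF_N\|^2\le CR(x,y)+Cm\|D_xD_yF_N\|^2 .$$
The last term has $\mu_N\otimes\mu_N$-integral $O(1/m)$.

Partition a neighborhood of $K$ into finitely many $\mu$-continuity sets of positive measure and diameter at most $\varepsilon$. Averaging $g_N$ over these sets, one variable at a time, changes it by at most $C\sqrt\varepsilon+o(1)$ in $L^2$. The indicator of each set is approximated in $L^2(\mu_N)$, uniformly for large $N$, by a finite combination of the $\phi_k^N$. So for large $M$ the kernel $g_N$ is asymptotically within $C\sqrt\varepsilon$ of the span of the tensor products of $\phi_1^N,\dots,\phi^N_M$. Its coefficients in this span converge to those of $F$. ∎

**A two-particle estimate.** For $f:V\to\mathbb R$, let $J(f)=\sum_{x\in V}|\sum_yc_{xy}(f(y)-f(x))|$ be the total strength of its sources and sinks.

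**Lemma 3.** *We have $|f(x)-f(y)|\le J(f)R(x,y)$. The energy of $f$ on the edges meeting $B(x,\rho)$ is at most*
$$2J(f)\big(J(f)\rho+\max_e|\nabla_ef|\big).$$
*Moreover $J(h_N)\le C$, and $J(f)\le2\|\Delta_Nf\|_{L^1(\mu_N)}$ if $f$ vanishes on the boundary.*

*Proof.* The potential $v$ of the unit current from $x$ to $y$ can be taken with values in $[0,R(x,y)]$, and $f(x)-f(y)=\mathcal E_N(f,v)$. This proves the first claim.

For almost every level $s$, the sum of $c_e|\nabla_ef|$ over the edges crossing that level is the net current out of $\{f>s\}$. It is therefore at most $J(f)$. Integrating over the levels crossed by the edges that meet the ball gives the second claim.

The current of $h_N$ at a boundary point is its mutual energy with another harmonic function of bounded energy, so it is bounded. The last claim follows by writing $f$ as a combination of Green functions, each of which has $J=2$. ∎

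**Proposition 1.** *Under the hypotheses of Theorem 1 there is $\beta<1$ such that, for all $\lambda>0$, all $f$ vanishing on the boundary and all observables $G$ of pure degree two,*
$$\langle Q(f),G\rangle^2\le C\lambda^{\beta-1}\,\mathcal E_N(f)\,\big(\lambda\|G\|^2+\mathcal D(G)\big).$$

*Proof.* Let $p_t$ be the kernel of $e^{t\Delta_N}$ with respect to $\mu_N$. We first show that
$$\max_z\int p_t(z,\cdot)^2\,d\nu_N\le Ct^{-\beta}.\tag{12}$$

The function $p_t(z,z)$ decreases in $t$, and its time integral is the resistance from $z$ to $\partial V$. Hence $p_t\le C/t$. By Stein's theorem [St, Ch. III], a symmetric sub-Markovian semigroup satisfies $\|\partial_te^{t\Delta_N}\|_{L^p\to L^p}\le C_p/t$ for $1<p<\infty$, with $C_p$ depending only on $p$. So $g=p_t(z,\cdot)$ satisfies
$$\|\Delta_Ng\|_{L^1}\le Ct^{-1}\|p_{t/2}(z,\cdot)\|_{L^p}\le Ct^{-2+1/p}.$$
By Lemma 3, $g$ is Lipschitz with constant $\ell=Ct^{-2+1/p}$. In particular $g\le C\ell$. Also $\int g\,d\mu_N\le1$, so (3) applied around a maximum point gives $\max g\le C\ell^{\alpha/(\alpha+1)}$. If $\nu_N\le C\mu_N$, this already proves (12) for $p$ close to $1$.

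Now let $\alpha<2$. The condition $|a|\le c$ says $|\nabla_eh_N|\le m^{-1/2}$. Every ball has measure at least $1/m$. Hence Lemma 3 and (3) give, for $\rho\le C$,
$$\nu_N(B(x,2\rho))\le C(\rho+m^{-1/2})\le C\rho^{-\alpha/2}\mu_N(B(x,\rho)).$$
Take $\rho=s/(2\ell)$ and a maximal $2\rho$-separated subset of $\{g>s\}$. The balls of radius $2\rho$ around its points cover $\{g>s\}$. Those of radius $\rho$ are disjoint and lie in $\{g>s/2\}$, a set of $\mu_N$-measure at most $2/s$. Thus $\nu_N(g>s)\le C(\ell/s)^{\alpha/2}/s$, and
$$\int g^2d\nu_N\le C\ell^{\alpha/2}(\max g)^{1-\alpha/2}\le C\ell^{\frac{3\alpha}{2(\alpha+1)}}=C\ell^{\,3d_s/4}.$$
Since $3d_s/4<1$, we obtain (12) for $p$ close to $1$.

For a pair $X$ of interior points, put $W(X)=m^2c_e(\nabla_eh_N)^2$ if $X$ is an edge $e$, and $W(X)=0$ otherwise. Cauchy–Schwarz gives
$$\langle Q(f),G\rangle^2\le\mathcal E_N(f)\sum_XW(X)\hat G(X)^2 .$$
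On functions of pairs, $S$ acts as a symmetric sub-Markovian generator. For $z\ne z'$ let $v_t=(p_t(z,\cdot)+p_t(z',\cdot))/m$. By (11), $v_t(x)v_t(y)$ is a supersolution for $\partial_t-S$, with initial value $\mathbf 1_{\{z,z'\}}$. It therefore dominates $e^{tS}\mathbf 1_{\{z,z'\}}$. This is Liggett's comparison with independent walks [Li, Ch. VIII].

By symmetry and (12), $e^{tS}W\le Ct^{-\beta}$. So the nonnegative matrix $(\lambda-S)^{-1}\operatorname{diag}(W)$ has row sums at most $C\lambda^{\beta-1}$. The symmetric matrix $(\lambda-S)^{-1/2}\operatorname{diag}(W)(\lambda-S)^{-1/2}$ has the same spectrum. Hence $\operatorname{diag}(W)\le C\lambda^{\beta-1}(\lambda-S)$ as quadratic forms. ∎

**The Burgers limit.** We prove Theorem 1 in five steps.

*Step 1: the coefficients.* Formula (2) holds on $V_N$ if $\int\psi\,d\Gamma(f,g)$ is read as $\sum c_{xy}\nabla_{xy}f\,\nabla_{xy}g\,(\psi(x)+\psi(y))/2$. Both on $V_N$ and on $K$ it gives
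$$2\int\phi_l\,d\Gamma(h,\phi_k)=(\lambda_k-\lambda_l)\int h\phi_k\phi_l\,d\mu .\tag{13}$$
So these integrals converge as $N\to\infty$. The measures $\Gamma(h_N,\phi^N_k)$ have bounded total variation, and $\phi_i\phi_j\in\mathcal F_0$ is a uniform limit of combinations of the $\phi_l$. Using also $|\nabla_eh_N|\le m^{-1/2}$, we get
$$\sum_{xy\in E}c_{xy}\nabla_{xy}h_N\nabla_{xy}\phi^N_k\;\frac{\phi^N_i(x)\phi^N_j(y)+\phi^N_i(y)\phi^N_j(x)}2\longrightarrow b_{kij}.$$
Equivalently, $\langle Q(\phi_k^N),G^N\rangle\to\langle\mathbf Q_k^M,G\rangle$ for $G\in\mathcal P$ and $M$ large.

Proposition 1 with $\lambda=1$ now yields, for finitely supported $f$ and symmetric $g$,
$$\Big(\sum b_{kij}f_kg_{ij}\Big)^2\le C\sum\lambda_kf_k^2\;\sum\lambda_ig_{ij}^2 .\tag{14}$$
Thus $\mathbf Q^M_k=\Pi_M\mathbf Q_k$ for some $\mathbf Q_k\in\mathbb H_{-1}$. By (10), $\mathbf L^MF$ converges in $\mathbb H_{-1}$ to a limit $\mathbf LF$.

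Let $f$ be a finite combination of the $\phi_k^N$. Then $\mathcal E_N(h_N,f^3)=0$, and $\nabla_{xy}(f^3)=3f(x)f(y)\nabla_{xy}f+(\nabla_{xy}f)^3$. The last term contributes $O(m^{-1/2})$. Passing to the limit and polarizing gives
$$b_{kij}+b_{ijk}+b_{jki}=0.\tag{15}$$

*Step 2: the second-order Boltzmann–Gibbs principle.* Let $U_N$ have pure degree two and $\|U_N\|_1\le1$, and let $U$ be a limit from Lemma 2(b). Apply Proposition 1 to $U_N-(\Pi_{M'}U)^N$, and let $N$, $M'$ and $\lambda$ tend to infinity in this order. This shows $\langle Q(\phi^N_k),U_N\rangle\to\langle\mathbf Q_k,U\rangle$. By duality,
$$\limsup_N\|Q(\phi_k^N)-\mathbf Q^M_k(Y)\|_{-1}\le\|\mathbf Q_k-\mathbf Q_k^M\|_{-1},\tag{16}$$
and the right side tends to zero as $M\to\infty$.

*Step 3: limit points are solutions.* By Proposition 1 and Lemma 1(b), limit points exist and satisfy condition 1. Condition 2 follows from Lemmas 1(a) and 2(a).

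The jumps of $Y_k$ are $O(m^{-1/2})$, and $\mathcal C(Y_k)\le C$. So for $F\in\mathcal P$, Taylor's formula gives, in $L^2$,
$$L[F(Y)]=\sum_k\partial_kF(Y)\big(-\lambda_k^NY_k+Q(\phi_k^N)\big)+\frac12\sum_{j,k}\partial_j\partial_kF(Y)\,\mathcal C(Y_j,Y_k)+O(m^{-1/2}).$$
The function $\mathcal C(Y_j,Y_k)$ has mean $2\lambda^N_k\delta_{jk}$ and degree at most two, and the sum of the absolute values of its coefficients is bounded. By (9), $\|\sigma_X\|_{-1}\le Cm^{-1/2}$ for $X\neq\emptyset$. Hence $\mathcal C(Y_j,Y_k)-2\lambda_k\delta_{jk}\to0$ in the norm $\|\cdot\|_{-1}$. With (10) and (16) we conclude that
$$\lim_M\limsup_N\big\|L[F(Y)]-(\mathbf L^MF)(Y)\big\|_{-1}=0 .$$
By Lemma 1(a) we may make this replacement in Dynkin's formula. All moments of the $Y_k$ are bounded, so the martingale property passes to the limit, first in $N$ and then in $M$. This is condition 3. The convergence of the brackets also shows that the martingales for $F=\xi_k$ are independent Brownian motions with variances $2\lambda_kt$, as (5) prescribes.

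*Step 4: uniqueness.* Gaussian integration by parts gives $\mathbb E[(\xi_i\xi_j-\delta_{ij})H]=\mathbb E[\partial_i\partial_jH]$. Apply it to $H=G\,\partial_kF$ and use (15). The third derivatives of $F$ drop out, and we find that $\mathbf L$ satisfies (7) with
$$\mathsf a(F,G)=-\sum b_{kij}\,\mathbb E[\partial_kF\,\partial_i\partial_jG].$$
Let $F^{(n)}$ now denote the component of $F$ in the $n$th Wiener chaos. Applying (14) pointwise gives
$$\mathsf a(F^{(n)},G^{(n+1)})^2\le Cn\,\mathcal D(F^{(n)})\,\mathcal D(G^{(n+1)}).$$
So $\mathbf L$ extends continuously to the elements of $\mathbb H_1$ of any given degree.

Fix $\lambda>0$, and suppose that $G\in\mathbb H_1$ annihilates $(\lambda-\mathbf L)\mathcal P$. Testing with $G^{(\le n)}$ gives
$$\lambda\|G^{(\le n)}\|^2+\mathcal D(G^{(\le n)})=\mathsf a(G^{(n)},G^{(n+1)}).$$
Since $\sum_n\mathcal D(G^{(n)})<\infty$, the right side tends to zero along a subsequence. Thus $G=0$, and $(\lambda-\mathbf L)\mathcal P$ is dense in $\mathbb H_{-1}$.

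Given $\Psi\in L^2$, choose $F_j\in\mathcal P$ with $(\lambda-\mathbf L)F_j\to\Psi$ in $\mathbb H_{-1}$. Because $\langle(\lambda-\mathbf L)H,H\rangle=\lambda\|H\|^2+\mathcal D(H)$, the $F_j$ converge in $\mathbb H_1$ to some $F$. For any energy solution, conditions 1–3 show that $F(u_t)-\int_0^t(\lambda F-\Psi)(u_s)ds$ is a martingale. Therefore
$$\mathbb E\Big[\int_0^\infty e^{-\lambda s}\Psi(u_{t+s})\,ds\;\Big|\;u_{t'},\,t'\le t\Big]=F(u_t).\tag{17}$$
The function $F$ does not depend on the solution. Laplace inversion and induction on the number of times give the Markov property and uniqueness in law. Hence the whole sequence $Y^N$ converges.

*Step 5: the limit is not Gaussian.* Suppose that it is, and take $\Psi=\xi_k$ and $\lambda=1$. By (17), $F$ lies in the first chaos. It solves $(1-\mathbf L)F=\xi_k$ when tested against polynomials. The first-chaos part of this equation gives $F=\xi_k/(1+\lambda_k)$, and the second-chaos part gives $\mathbf Q_k=0$. So all $b_{kij}$ vanish.

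The products $\phi_i\phi_j$ span a dense subspace of $C_0(K\setminus\partial K)$, so both sides of (13) vanish. Multiplication by $h$ then commutes with $\Delta^{-1}$. The Green function is continuous and is positive on the diagonal away from $\partial K$. Hence $h$ is locally constant on $K\setminus\partial K$ and has countable range. But its range is an interval, because the graphs are connected and $\max_e|\nabla_eh_N|\to0$. So $h$ is constant. ∎

**A multiscale sector estimate.** From now on $K$ is a p.c.f. fractal with
$$\theta:=(qr^2)^{-1/2}<1,$$
and the drift is arbitrary. For $0\le l\le N$, the edges of $V_N$ are partitioned into $q^{N-l}$ copies of the level-$l$ graph, which we call *cells of height $l$*. Parallel edges, if there are any, are kept apart and share the drift in proportion to their conductances.

A cell $w=(V_w,E_w)$ of height $l$ has $|V_w|\asymp q^l$, and its resistance diameter as a separate network is at most $Cr^{N-l}$. It meets $\partial V$ and the other cells of its height only at its $|V_0|$ corners. Vertex degrees are bounded, and $c_e\asymp r^{-N}$ [Ki1].

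Let $\mathcal E_w,\mathcal D_w,\mathsf a_w$ be the sums defining $\mathcal E_N,\mathcal D,\mathsf a$, restricted to $E_w$. Let $P_w$ be the average over all permutations of the spins in $V_w$, and set
$$\mathsf b_w(F,G)=\mathcal D_w(F,G)-\mathsf a_w(F,G-P_wG)+\mathsf a_w(G,F-P_wF).$$
Note that $\mathsf b_w(F,F)=\mathcal D_w(F)$.

**Proposition 2.** *For observables of degree at most $n$, uniformly in $n$, $l$ and the drift,*
$$|\mathsf a(F,G)|\le Cn\sqrt{\mathcal D(F)\mathcal D(G)},\qquad|\mathsf b_w(F,G)|\le Cn\sqrt{\mathcal D_w(F)\mathcal D_w(G)},$$
$$\Big|\langle-LF,G\rangle-\sum_{w\text{ of height }l}\mathsf b_w(F,G)\Big|\le Cn\theta^l\sqrt{\mathcal D(F)\mathcal D(G)} .$$

*Proof.* Put $\tau=mr^{-N}$, and let $w$ have height $l$. The walk that applies each transposition of $k$ points at rate one has spectral gap $k$ [DS]. Hence $\|G-P_wG\|^2\le|V_w|^{-1}\sum_{\{x,y\}\subset V_w}\|Z_{xy}G\|^2$. Applying (8) inside the cell, we obtain, for $x,y\in V_w$,
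$$\tau\|Z_{xy}F\|^2\le Cr^{-l}\mathcal D_w(F),\qquad\tau\|G-P_wG\|^2\le C(q/r)^l\,\mathcal D_w(G).\tag{18}$$

The operators $P_w$ preserve degrees. By Cauchy–Schwarz over the degrees, it suffices to estimate the forms $\mathsf a_w$ when $F$ and $G$ have pure degrees $j$ and $j+1\le n$.

Let $H=P_wH$ have pure degree $j+1$, and put $\psi(x)=\langle\sigma_xF,H\rangle$. For $x\ne y$ in $V_w$, write $H=H_0+(\sigma_x+\sigma_y)H_1+\sigma_x\sigma_yH_2$, with the $H_i$ free of $\sigma_x$ and $\sigma_y$. Then $(\sigma_x-\sigma_y)H=(\sigma_x-\sigma_y)(H_0-H_2)$. The functions $Z_{xy}F$ and $H_0$ have different degrees, so
$$\psi(x)-\psi(y)=\langle Z_{xy}F,D_xD_yH\rangle .$$
Thus $\mathsf a_w(F,H)=m\sum_{e\in E_w}a_e\nabla_e\psi$ is the pairing of the drift with a gradient.

After summation by parts, (1) leaves only the values of $\psi$ at the corners. Their coefficients are $O(\tau)$ and sum to zero. The symmetry of $H$ gives $\|D_xD_yH\|\le Cnq^{-l}\|H\|$. Therefore
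$$|\mathsf a_w(F,H)|\le Cnq^{-l}\big(\tau r^{-l}\mathcal D_w(F)\big)^{1/2}\|H\| .$$

Let $w'$ be the parent cell of $w$, and take $H=(P_w-P_{w'})G=P_w(G-P_{w'}G)$. By (18),
$$|\mathsf a_w(F,(P_w-P_{w'})G)|\le Cn\theta^l\sqrt{\mathcal D_w(F)\mathcal D_{w'}(G)} .$$
For the cell of height $N$, (9) gives the same bound with $P_{w'}=0$ and $\mathcal D_{w'}=\mathcal D$. For cells of height zero, $|a|\le c$ and (18) give directly
$$|\mathsf a_w(F,G-P_wG)|\le C\sqrt{\mathcal D_w(F)\mathcal D_w(G)} .$$

For each edge, expand $G$ as a telescoping sum along the chain of cells containing that edge. Sum over the cells of each height by Cauchy–Schwarz, and then sum the geometric series in the height. The terms below height $l$ bound $\mathsf a_w(F,G-P_wG)$. The remaining terms total at most $Cn\theta^l\sqrt{\mathcal D(F)\mathcal D(G)}$. All three claims now follow from (7). ∎

**Gaussian limits.** The main step is the following statement about correctors.

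**Proposition 3.** *Let $\varphi_N$ vanish on the boundary and be bounded in $L^2(\mu_N)$. Let $F_N$ be the mean-zero solution of $-LF_N=Y(\varphi_N)$, and write $F_N^{(1)}=Y(f_N)$. Then*
$$\|F_N-Y(f_N)\|\to0,\qquad\mathcal C(F_N)-2\langle\varphi_N,f_N\rangle_{\mu_N}\to0\ \text{ in }L^1 .$$

*Proof.* By (7) and (9), $\mathcal D(F_N)=\langle\varphi_N,f_N\rangle_{\mu_N}\le C$. For any $F$, define a measure on pairs consisting of an edge and a set of sites by
$$\pi_F(e,\Lambda)=mc_e\,\widehat{Z_eF}(\Lambda)^2 .$$
Its total mass is $\mathcal D(F)$. Besides the first claim, we shall prove:

- (i) $\lim_n\limsup_N\pi_{F_N}(|\Lambda|\ge n)=0$;
- (ii) $\pi_{F_N}(\operatorname{diam}(\Lambda\cup e)\ge\delta)\to0$ for every $\delta>0$;
- (iii) $\lim_{\delta\to0}\limsup_N\sup_z\pi_{F_N}(\Lambda\cup e\subset B(z,\delta))=0$.

Fix $\varepsilon\in(0,1)$. Constants without subscripts do not depend on it. It suffices to obtain bounds $C\varepsilon$ along a further subsequence of any given subsequence. By compactness, it is enough in (iii) to treat a fixed point $z\in K$.

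*Step 1: truncation.* Let $\omega(j)=(1-\varepsilon\log j)_+$ and $F'_N=\sum_{j\ge1}\omega(j)F_N^{(j)}$. This function has degree at most $n=\lceil e^{1/\varepsilon}\rceil$. Since $LF_N$ has pure degree one, (7) gives
$$\langle L(F_N'-F_N),H\rangle=\sum_{j\ge1}\big(\omega(j)-\omega(j+1)\big)\Big(\mathsf a(F_N^{(j)},H^{(j+1)})+\mathsf a(H^{(j)},F_N^{(j+1)})\Big).$$
As $|\omega(j)-\omega(j+1)|\le\varepsilon/j$, Proposition 2 yields $\|L(F'_N-F_N)\|_{-1}\le C\varepsilon$.

Let $F'$ be a limit of $F'_N$ from Lemma 2(b). Choose $G=\Pi_MF'$ with $\|F'-G\|_1\le\varepsilon/n$. If $M_N\to\infty$ slowly enough, then $U_N=F_N'-(\Pi_{M_N}F')^N$ tends to zero in $L^2$, and
$$\limsup_N\|(\Pi_{M_N}F')^N-G^N\|_1\le\varepsilon/n .$$
Put $\tilde F_N=G^N+U_N$. In degree at most $n$ we have $\|LH\|_{-1}\le Cn\|H\|_1$. For every mean-zero $H$, (7) and (9) give $\|H\|_1\le C\|LH\|_{-1}$. Hence
$$\limsup_N\Big(\|L(\tilde F_N-F_N)\|_{-1}+\|\tilde F_N-F_N\|_1\Big)\le C\varepsilon .\tag{19}$$
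This proves (i).

We also have
$$\max_x\,m\|D_xU_N\|^2\to0.\tag{20}$$
Indeed, $\big|\|D_xU_N\|-\|D_yU_N\|\big|\le\|Z_{xy}U_N\|$. By (8), the functions $x\mapsto\sqrt m\|D_xU_N\|$ are therefore equicontinuous. Their squared $L^2(\mu_N)$ norms are at most $n\|U_N\|^2$, which tends to zero. Now use (3).

*Step 2: localization.* Fix $l$ with $n\theta^l\le\varepsilon$. Below, $w$ runs over the cells of height $l$. A *cutoff* is a function of nonempty sets of the form
$$\chi(X)=\Psi\big(\max_X\zeta_1,\dots,\max_X\zeta_k\big),$$
with $\zeta_i\in\mathcal F$ and $\Psi$ Lipschitz with values in $[0,1]$. It acts on mean-zero observables by multiplying $\hat F(X)$ by $\chi(X)$.

Let $\chi_w$ be the multiplier $X\mapsto\chi(X\cup V_w)$. It commutes with $P_w$ and with the operators $D_x$ and $Z_e$ of the cell. Therefore
$$\mathsf b_w(F,\chi_wF)=\mathcal D_w(\chi_w^{1/2}F)=\sum_{e\in E_w}\sum_\Lambda\chi(\Lambda\cup V_w)\,\pi_F(e,\Lambda).\tag{21}$$
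If $X$ meets $V_w$, then $|\chi(X)-\chi(X\cup V_w)|^2\le C_{l,\chi}\,r^N\sum_i\mathcal E_w(\zeta_i)$. Also $\mathcal D_w(H)\le Cmr^{-N}\sum_{x\in V_w}\|D_xH\|^2$. So (20) implies
$$\sum_w\mathcal D_w\big((\chi-\chi_w)U_N\big)\to0.\tag{22}$$

Let $G_*$ be either $0$ or $G^{(\ge2)}$, and suppose that
$$\limsup_N\sum_w\mathcal D_w\big(G_*^N-\chi_wG^N\big)\le(\varepsilon/n)^2.\tag{23}$$
We test the equation with $H_N=G_*^N+\chi U_N$. By (22) and (23),
$$\limsup_N\sum_w\mathcal D_w(H_N-\chi_w\tilde F_N)\le(\varepsilon/n)^2 .\tag{24}$$
In particular $\limsup\|H_N\|_1\le C$. Moreover $\langle Y(\varphi_N),H_N\rangle\to0$, because $G_*$ has no linear part and $\|U_N\|\to0$. So (19) gives $\limsup|\langle L\tilde F_N,H_N\rangle|\le C\varepsilon$.

By Proposition 2 and (24), $\langle-L\tilde F_N,H_N\rangle$ differs from $\sum_w\mathsf b_w(\tilde F_N,\chi_w\tilde F_N)$ by at most $C\varepsilon+o(1)$. In view of (21), condition (23) therefore implies
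$$\limsup_N\sum_w\mathcal D_w(\chi_w^{1/2}\tilde F_N)\le C\varepsilon.\tag{25}$$

*Step 3: two cutoffs.* The explicit form of $G^N$ gives
$$\pi_{G^N}(e,\Lambda)\le C_G\,m^{-|\Lambda|}\,c_e\sum_{k\le M}(\nabla_e\phi^N_k)^2 .\tag{26}$$

Given $\delta>0$, choose finitely many $\zeta_i\in\mathcal F$ such that $\max_i|\zeta_i(x)-\zeta_i(y)|\ge2$ whenever $R(x,y)\ge\delta$. Take
$$\chi(X)=\min\big\{1,(\max_i\operatorname{osc}_X\zeta_i-1)_+\big\},\qquad G_*=G^{(\ge2)} .$$
For large $N$ we have $\chi(V_w)=0$ for all $w$. So only pairs with $\Lambda\ne\emptyset$ and $\operatorname{diam}(\Lambda\cup e)<\delta$ contribute to (23). By (26) their total is at most $C_G\sup_x\mu_N(B(x,\delta))$. Since $\mu$ has no atoms, (23) holds for all small $\delta$.

Now (25), (21) and (19) give (ii). Furthermore, (24), (25) and (9) give $\limsup\|H_N\|^2\le C\varepsilon$. Since $\|H_N-\tilde F_N^{(\ge2)}\|\to0$, this proves $\|F_N-Y(f_N)\|\to0$.

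Next fix $z\in K$. Choose $\zeta\in\mathcal F$ with values in $[0,1]$, equal to one on $B(z,2\delta)$ and to zero outside $B(z,3\delta)$. Take $\chi(X)=\min_X\zeta$ and $G_*=0$. Only edges in $B(z,3\delta)$ contribute to (23). By (26) and Lemma 3 their total is at most $C_G(\delta+r^N)$. So (23) holds for small $\delta$, and (25), (21) and (19) give (iii).

*Step 4: concentration.* Now let $n$ and $\delta$ be arbitrary. In the sum defining $\mathcal C(F_N)$, keep only those terms $\sigma_\Lambda$ of each $Z_eF_N$ for which $|\Lambda|<n$ and $\operatorname{diam}(\Lambda\cup e)<\delta$. By Cauchy–Schwarz, the $L^1$ error is at most $C$ times the square root of the discarded mass of $\pi_{F_N}$.

By hypercontractivity, the $L^2$ norm of each new summand is at most $C3^n$ times the mass retained on its edge. Summands whose edges are more than $2\delta$ apart are independent. So the variance of the new sum is at most
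$$C9^n\sup_z\pi_{F_N}\big(\Lambda\cup e\subset B(z,5\delta)\big),$$
and averaging over the boundary spins does not increase it. Let $N\to\infty$, $\delta\to0$ and $n\to\infty$ in this order. By (i)–(iii), $\mathcal C(F_N)$ concentrates in $L^1$ around its mean $2\mathcal D(F_N)$. ∎

*Proof of Theorem 2.* By Proposition 2 and Lemma 1(b), we may assume $Y^N\Rightarrow u$. Let $\varphi$ be a finite combination of the $\phi_k$, and let $\varphi_N$ be the same combination of the $\phi_k^N$. In the notation of Proposition 3, for every $g$ vanishing on the boundary,
$$\mathcal E_N(f_N)\le\mathcal D(F_N)=\langle\varphi_N,f_N\rangle,\qquad\langle\varphi_N,g\rangle^2=\langle LF_N,Y(g)\rangle^2\le C\mathcal D(F_N)\mathcal E_N(g).$$
The last bound uses Proposition 2 in degree two.

Along a subsequence, $f_N\to\mathcal G\varphi$ for all such $\varphi$. The linear map $\mathcal G$ satisfies
$$\mathcal E(\mathcal G\varphi)\le\langle\varphi,\mathcal G\varphi\rangle,\qquad\|\varphi\|^2_{\mathcal F_0^*}\le C\langle\varphi,\mathcal G\varphi\rangle .$$
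By the Lax–Milgram theorem it extends to an isomorphism $\mathcal F_0^*\to\mathcal F_0$. The form $\tilde{\mathcal E}(f,g)=\langle\mathcal G^{-1}f,g\rangle$ has the stated bounds, and $f=\mathcal G\varphi$ solves $-\tilde\Delta f=\varphi$.

By Proposition 3, at each fixed time the Dynkin martingale of $F_N$ differs by $o(1)$ in $L^2$ from
$$Y_t(f_N)-Y_0(f_N)+\int_0^tY_s(\varphi_N)\,ds,$$
which has bounded fourth moments. Its bracket tends to $2t\tilde{\mathcal E}(f,f)$ in $L^1$. By Lévy's characterization,
$$u_t(f)-u_0(f)-\int_0^tu_s(\tilde\Delta f)\,ds$$
is a Brownian motion in the filtration of $u$. By $L^2$ approximation this holds for all $f\in\operatorname{dom}\tilde\Delta$.

Apply this with the test functions $e^{(t-t_i)\tilde\Delta}f$ along a fine partition $(t_i)$ of $[s,t]$. It exhibits $u_t(f)-u_s(e^{(t-s)\tilde\Delta}f)$ as an $L^2$ limit of sums of independent Brownian increments. This variable is therefore centered Gaussian and independent of the past up to time $s$, which identifies $u$.

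Finally, consider the harmonic drift on the gasket. It satisfies (1), because the oscillation of a harmonic function contracts by a factor of at least $5/3$ from a cell to a subcell. For a harmonic function $g$, one refinement multiplies $\sum_e(\nabla_eg)^4$ by $99/625$; compare [AHS]. To verify this, note that both sums are symmetric quartic forms in the three boundary values, unchanged by adding constants. Such forms are proportional, and the values $(1,0,0)$ give the ratio.

So for piecewise harmonic $g\in\mathcal F_0$, Cauchy–Schwarz gives
$$\sum_e\frac{a_e^2}{c_e}(\nabla_eg)^2\le C_g\Big(\frac53\Big)^{3N}\Big(\frac{99}{625}\Big)^N=C_g\Big(\frac{11}{15}\Big)^N .$$
Proposition 2 and (18) now yield $\|Q(g)\|_{-1}\le C_g\theta^l+C_{g,l}(11/15)^{N/2}$ for every $l$. Hence $\|Q(g)\|_{-1}\to0$. Passing to the limit in $\langle\varphi_N,g\rangle=\mathcal E_N(f_N,g)+\langle F_N,Q(g)\rangle$ gives $\langle\varphi,g\rangle=\mathcal E(\mathcal G\varphi,g)$. Such $g$ are dense in $\mathcal F_0$, so $\tilde{\mathcal E}=\mathcal E$ along every subsequence. ∎

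**Perspectives.** Theorem 1 extends weak KPZ universality to spaces that have no translations and, in general, no height function. Theorem 2 shows that on finitely ramified spaces, bottlenecks can suppress the nonlinearity even though the random walk is strongly recurrent. Both results concern stationary systems at density 1/2 with divergence-free drift. The following questions remain open.

- Decide what happens at $d_s=4/3$.
- For $d_s<4/3$, find the dynamical exponent at fixed asymmetry.
- Identify $\tilde{\mathcal E}$ for the cyclic totally asymmetric process on the gasket.
- Decide whether (5) is well posed on the gasket with its Hausdorff measure. By Theorem 2, a particle approximation would have to leave the class considered here, for instance by using unbounded rates.
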